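# A Short Proof of the Reduction for Optimal Correlated Equilibria in Compact Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of computing a welfare-maximizing correlated equilibrium of a compactly represented game. Jiang and Leyton-Brown (2011) reduced it to the *deviation-adjusted social welfare problem*, using the theory of the ellipsoid method. We give a short, self-contained proof of their reduction, for exact equilibria and with bit complexity included. It uses Gaussian elimination, Cramer's rule and the existence of an equilibrium. It needs no volume estimates, strong duality or linear programming solver. The main observation is that the coefficients in an update of Yamnitsky and Levin can be rounded all the way to integers without decreasing its determinant potential. We also recover the results for max-min welfare, coarse correlated equilibria, tree polymatrix games and singleton congestion games.

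## 1 Introduction

The correlated equilibria (CE) of a finite game (Aumann, 1974) form a polytope, so choosing the best one is a linear program. When the game is represented compactly, this program has polynomially many incentive constraints but exponentially many variables. Papadimitriou and Roughgarden (2008) showed that it is NP-hard for many representations, and gave a condition for tractability in games with a reduced form.

Jiang and Leyton-Brown (2011) found a condition that makes sense for every representation. Attach a price to each incentive constraint, and ask for a pure profile whose price-adjusted welfare exceeds a threshold. Their main result, Proposition 1 of their paper, says that if this question is tractable, then so is the optimal CE problem.

Their proof takes a few lines because it invokes the theory of Grötschel, Lovász and Schrijver (1988). That theory supplies the volume analysis of the ellipsoid method, its implementation in finite precision, and the passage to an exact optimum of the dual program. The equilibrium is then recovered, using strong duality, by solving a second linear program over the recorded cuts.

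Some work of this kind is unavoidable. In a zero-sum matrix game the threshold question is answered by enumeration, and the marginals of a CE are minimax strategies. The reduction therefore implies that linear programming is in polynomial time (Adler, 2013). Any proof must either import such an algorithm or contain one, so proofs should be compared together with what they import.

There are several alternatives to the classical theory. Rescaling algorithms run a first-order method inside a second loop that changes the geometry (Chubanov, 2017; Dadush, Végh and Zambelli, 2020). Dadush, Végh and Zambelli (2026) obtain exact primal and dual optima from a separation oracle, with an approximate solver as a subroutine. Closest to our work is the method of simplices of Yamnitsky and Levin (1982); see also Levin (2021). It has a single loop, keeps nonnegative combinations of constraints, and measures progress by a determinant. Bartels (1995) showed that its numbers can become exponentially long in exact arithmetic, and gave a rounding procedure that restores polynomial time.

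In this article we take the update and the determinant potential from Yamnitsky and Levin, and add a rounding rule that needs no choice of precision. A determinant is affine in each coefficient, so one of the two neighboring integers is at least as good as the coefficient itself. Rounding thus never loses progress. Its only cost is an additive drift, which grows polynomially while the determinant grows exponentially. The large determinant forces large coefficients, and normalizing these gives a nearly optimal, nearly exact equilibrium directly. A textbook walk to a vertex (see Schrijver, 1986) makes it exact.

Rounding by convexity in one variable is familiar from the method of conditional expectations and from pipage rounding (Ageev and Sviridenko, 2004). Our contribution is its use here, which to our knowledge is new, and the short proof that results.

## 2 Problem Formulation

A game has players $1,\dots,n$, action sets $S_p$, and pure profiles $S=\prod_p S_p$. At profile $s$, player $p$ receives $u^p_s$, and the social welfare is $w_s=\sum_p u^p_s$. We write $js_{-p}$ for $s$ with $p$'s action replaced by $j$. The all-ones vector is $\mathbf 1$, the unit vectors are $e_j$, and vector inequalities are coordinatewise.

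As in Jiang and Leyton-Brown (2011), the representation has *polynomial type*: $n$ and all $|S_p|$ are polynomial in the input length. The utilities at a pure profile are rationals computable in polynomial time, as their proof also requires in order to write down a cut. Distributions are output by listing their nonzero probabilities.

### 2.1 Correlated Equilibrium

Let $U$ have a column $U_s$ for each profile and a row $(p,i,j)$ for each player $p$ and $i,j\in S_p$. The entry is $u^p_s-u^p_{js_{-p}}$ if $s_p=i$, and $0$ otherwise. There are $N=\sum_p|S_p|^2$ rows.

**Definition 1.** A distribution $x$ on $S$ is a *correlated equilibrium* if $Ux\ge0$.

Every finite game has a CE (Hart and Schmeidler, 1989). Let $\mathrm{OPT}$ be the largest value of $w^Tx$ over all CE.

The time bound for evaluating utilities gives us an integer $H$, of polynomial length, with the following property. For each $s$ there is an integer $1\le\delta_s\le H$ such that $\delta_s(U_s,w_s,u^1_s,\dots,u^n_s)$ is an integer vector with entries in $[-H,H]$. In particular, $|\mathrm{OPT}|\le H$.

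## 3 The Deviation-Adjusted Social Welfare Problem

**Definition 2** (Jiang and Leyton-Brown, 2011). The input to the *deviation-adjusted social welfare problem* is a game, a rational vector $y\ge0$ of dimension $N$, and a rational $t$. The task is to find a profile $s$ with $w_s+U_s^Ty>t$, or to report that there is none.

**Theorem 1.** *If a representation admits a polynomial-time algorithm for the deviation-adjusted social welfare problem, then an exact CE of maximum social welfare can be computed in polynomial time. Its support has at most $N+1$ profiles.*

### 3.1 Finding a Nearly Nonnegative Mixture

**Lemma 1.** *Let $d\ge2$ and $K\ge1$ be integers, and let $0<\varepsilon\le1$ be rational. Suppose that a procedure, given any rational $q>0$ of dimension $d$, returns a rational vector $a\in[-K,K]^d$ of encoding length at most $L$ with $q^Ta>0$. Then $O(d^3\log(dK/\varepsilon))$ calls suffice to find a convex combination $\bar a$ of returned vectors with $\bar a\ge-\varepsilon\mathbf 1$. The queries and the remaining work are polynomial in $d$, $L$ and the lengths of $K$ and $\varepsilon$.*

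*Proof.* We keep a $d\times m$ matrix $V$, each of whose columns is a returned vector or some $-e_j$. We also keep a nonnegative integer $m\times d$ matrix $\Lambda$ such that $B=V\Lambda$ is nonsingular. Initially $V=-I$ and $\Lambda=I$. Put $\sigma=1/(2d^2)$. A round has three steps.

1. **Query.** Solve $B^Tq=-\mathbf 1$. If $q>0$, let $a$ be the procedure's answer. Otherwise let $a=-e_j$, where $q_j\le0$.
2. **Update.** Let $\alpha=-B^{-1}a$, and let $\alpha_k$ be its smallest entry. Choose $\gamma>0$ so that $\beta=\gamma\alpha$ satisfies $\sum_{i\ne k}\beta_i=\sigma$. Multiply column $i$ of $\Lambda$ by $1+\beta_i$, for every $i$. Append the column $a$ to $V$ and the row $\gamma e_k^T$ to $\Lambda$.
3. **Round.** One at a time, replace each entry of $\Lambda$ by its floor or its ceiling, whichever makes $|\det V\Lambda|$ larger.

*The update is well defined.* Step 1 gives $a\ne0$ and $q^Ta\ge0$. Hence $\alpha\ne0$ and $\sum_i\alpha_i=q^Ta\ge0$. If $\alpha_k<0$, the other entries have positive sum. The same is true if $\alpha_k\ge0$, because then $\alpha$ is nonnegative and nonzero, and $d\ge2$. So $\gamma$ exists. Since $\sum_i\beta_i\ge0$, we have $\beta_i\ge\beta_k\ge-\sigma$ for all $i$, and $\Lambda$ stays nonnegative.

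*The determinant grows.* Let $b_1,\dots,b_d$ be the columns of $B$. As $\gamma a=-\sum_i\beta_ib_i$, Step 2 replaces them by

$$b_i'=(1+\beta_i)b_i\quad(i\ne k),\qquad b_k'=b_k-\sum_{i\ne k}\beta_ib_i .$$

This leaves their sum $B\mathbf 1$ unchanged and multiplies $\det B$ by $\prod_{i\ne k}(1+\beta_i)$. Among the $\beta_i$ with $i\ne k$, let the negative ones sum to $-\nu$. Then $\nu\le(d-1)\sigma$, and the positive ones sum to $\nu+\sigma$. Therefore

$$\prod_{i\ne k}(1+\beta_i)\ \ge\ (1+\nu+\sigma)(1-\nu)\ =\ 1+\sigma-\nu(\nu+\sigma)\ \ge\ 1+\sigma-d^2\sigma^2\ =\ 1+\frac1{4d^2}.$$

An entry of $\Lambda$ affects only one column of $V\Lambda$, so $\det V\Lambda$ is affine in that entry and $|\det V\Lambda|$ is convex in it. Step 3 therefore cannot decrease $|\det B|$. After $\tau$ rounds,

$$|\det B|\ \ge\ \Bigl(1+\frac1{4d^2}\Bigr)^{\tau}\ \ge\ 2^{\tau/(4d^2)}. \tag{1}$$

*The column sum stays small.* Only Step 3 changes $B\mathbf 1$. It moves each of $md$ entries of $\Lambda$ by less than $1$, and so moves each coordinate of $B\mathbf 1$ by at most $dKm$. After $\tau$ rounds we have $m=d+\tau$ and

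$$\|B\mathbf 1\|_\infty\ \le\ 1+\tau dKm\ \le\ E:=dKm^2. \tag{2}$$

*Stopping.* The vector $B\mathbf 1=V(\Lambda\mathbf 1)$ is a nonnegative combination of the columns of $V$. Write it as $g-\mu$. Here $g$ collects the returned vectors, with total weight $\ell$, and $-\mu\le0$ collects the other columns. By (2), $g\ge-E\mathbf 1$. As soon as a round ends with $\ell\ge E/\varepsilon$, we stop and output $\bar a=g/\ell$.

Suppose instead that round $\tau$ ends with $\ell<E/\varepsilon$. Each coordinate of $\mu=g-B\mathbf 1$ is at most $K\ell+E\le2KE/\varepsilon$. So the entries of $\Lambda$ sum to

$$\ell+\mathbf 1^T\mu\ \le\ W:=3dKE/\varepsilon. \tag{3}$$

The entries of $B$ are then at most $KW$ in absolute value, so $|\det B|\le(dKW)^d$. Comparing with (1) gives

$$2^{\tau/(4d^3)}\ \le\ 3d^3K^3(d+\tau)^2/\varepsilon ,$$

and hence $\tau=O(d^3\log(dK/\varepsilon))$. Finally, (3) shows that every round starts from an integer matrix $\Lambda$ of polynomial length. Each round is thus a polynomial number of Gaussian eliminations on data of polynomial length. ∎

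### 3.2 Proof of Theorem 1

Set

$$D=\bigl((N+2)H\bigr)^{N+2},\qquad R=(2H+1)D,\qquad \varepsilon=\frac1{(R+3)D^2}.$$

These numbers have polynomial length.

**An approximate solution.** We build a procedure for Lemma 1 with $d=N+1$ and $K=2H+1$. Scale the query $q>0$ to have the form $(y,1)$. If $x^*$ is an optimal CE, then

$$\sum_s x^*_s\,(w_s+U_s^Ty)\ =\ \mathrm{OPT}+y^TUx^*\ \ge\ \mathrm{OPT}.$$

The given algorithm therefore finds a profile for every threshold $t<\mathrm{OPT}$. By binary search, find the largest multiple $t$ of $\varepsilon$ in $[-H-1,H]$ for which it finds a profile $s$. Then $t\ge\mathrm{OPT}-\varepsilon$. Return $a=(U_s,\,w_s-t)$. This vector satisfies $q^Ta>0$, and its length has a polynomial bound independent of $q$.

The convex combination produced by Lemma 1 defines a distribution $x$ on polynomially many profiles. Its first $N$ coordinates are $Ux$. Its last coordinate is $w^Tx$ minus an average of thresholds, each at least $\mathrm{OPT}-\varepsilon$. Hence

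$$Ux\ge-\varepsilon\mathbf 1,\qquad w^Tx\ge\mathrm{OPT}-2\varepsilon. \tag{4}$$

**Moving to a vertex.** Consider the polytope and objective

$$Q=\{(x,\eta):\ x\ge0,\ \mathbf 1^Tx=1,\ Ux\ge-\eta\mathbf 1,\ 0\le\eta\le1\},\qquad \varphi=w^Tx-R\eta .$$

By (4), the point $(x,\varepsilon)$ lies in $Q$ and has $\varphi>\mathrm{OPT}-1/D^2$. Fix the coordinates outside the support of $x$ at zero. This leaves an explicitly given face of $Q$, whose constraints we scale to be integral.

While the tight constraints do not determine the current point, use Gaussian elimination on them to find an integer direction $h\ne0$ that keeps them tight. Choose its sign so that $\varphi$ does not decrease, and move until another constraint becomes tight. Each move raises the rank of the tight constraints, so polynomially many moves reach a vertex. A move that ends at a constraint with normal $c$ multiplies the point's common denominator by at most $|c^Th|$. The length of this factor is polynomial in that of the constraints, so the walk takes polynomial time.

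**The vertex is an optimal CE.** Consider any vertex of $Q$, and let $T$ be the support of its $x$-part. The unknowns $(x_s)_{s\in T}$ and $\eta$ are determined by $|T|+1$ tight constraints. These are drawn from $\mathbf 1^Tx=1$, the $N$ incentive constraints, and one bound on $\eta$. Thus $|T|\le N+1$.

In the unknowns $x_s/\delta_s$ and $\eta$, this system is integral, with coefficients in $[-H,H]$. By Cramer's rule, $\eta$ and $w^Tx=\sum_s(\delta_sw_s)(x_s/\delta_s)$ have denominators at most $D$. So does $\mathrm{OPT}$, which is attained at a vertex of the face $\eta=0$.

Our vertex has $\varphi>\mathrm{OPT}-1/D^2\ge-H-1$. If $\eta$ were positive, we would have $\eta\ge1/D$ and $\varphi\le H-R/D=-H-1$. So $\eta=0$, and $x$ is a CE with $0\le\mathrm{OPT}-w^Tx<1/D^2$. Distinct fractions with denominators at most $D$ differ by at least $1/D^2$. Hence $w^Tx=\mathrm{OPT}$. ∎

**Remark 1.** The proof never uses the meaning of $U$ or $w$. It applies to any objective and any matrix with polynomially many rows, provided that each column and objective coefficient is computable in polynomial time and some distribution satisfies the constraints.

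### 3.3 The Weighted and Coarse Problems

The *weighted* problem takes, in addition, weights $v\ge0$ summing to $1$. It asks for $s$ with $\sum_pv_pu^p_s+U_s^Ty>t$.

**Proposition 1.** *If the weighted problem is solvable in polynomial time, then a CE maximizing $\min_p(u^p)^Tx$ can be computed in polynomial time.*

*Proof.* Repeat Section 3.2, with $\mathrm{OPT}$ now the max-min value and with $N+n+3$ in place of $N+2$ in $D$. Take $d=N+n$, and scale each query to the form $(y,v)$ with $\sum_pv_p=1$. A weighted average is at least the minimum, so every $t<\mathrm{OPT}$ again yields a profile. Return $(U_s,u^1_s-t,\dots,u^n_s-t)$. We obtain (4) with each $u^p$ in place of $w$.

Add to $Q$ a variable $r$, subject to $-H\le r\le(u^p)^Tx$ for all $p$. Start the walk at $r=\min_p(u^p)^Tx$, and use $r$ in place of $w^Tx$. A vertex is now determined by a system of order at most $N+n+3$, so the same argument gives $\eta=0$ and $r=\mathrm{OPT}$. ∎

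Next let $C$ have rows $(p,j)$, with entries $u^p_s-u^p_{js_{-p}}$. A distribution with $Cx\ge0$ is a *coarse correlated equilibrium* (CCE). The *coarse* problem is Definition 2 with $C$ in place of $U$.

**Proposition 2.** *If the coarse problem is solvable in polynomial time, then a CCE of maximum social welfare can be computed in polynomial time.*

*Proof.* Every CE is a CCE, so Remark 1 applies to $C$. ∎

## 4 Specific Representations

We now derive the two tractability theorems of Jiang and Leyton-Brown (2011). The dynamic programs and the use of cyclic shifts follow their paper.

### 4.1 Tree Polymatrix Games

Here the players are the nodes of a tree, and $u^p_s=\sum_{p'\sim p}A^{pp'}_{s_ps_{p'}}$, where the sum is over the neighbors of $p$. Kamisetty, Xing and Langmead (2011) also treat these games, by a different method.

**Theorem 2.** *In a tree polymatrix game, a CE maximizing a linear function of the players' expected utilities, or their minimum, can be computed in polynomial time.*

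*Proof.* For weights $v$ of any sign, put

$$g_{pp'}(i,i')=v_pA^{pp'}_{ii'}+\sum_{j\in S_p}y^p_{ij}\bigl(A^{pp'}_{ii'}-A^{pp'}_{ji'}\bigr),$$

where $y^p_{ij}$ is coordinate $(p,i,j)$ of $y$. Then

$$\sum_pv_pu^p_s+U_s^Ty=\sum_p\sum_{p'\sim p}g_{pp'}(s_p,s_{p'}).$$

Root the tree and compute, from the leaves upward,

$$M_p(i)=\sum_{c\text{ a child of }p}\ \max_{i'\in S_c}\bigl[g_{pc}(i,i')+g_{cp}(i',i)+M_c(i')\bigr].$$

The maximum over all profiles is $\max_iM_{\rm root}(i)$, and backtracking finds a maximizer. Apply Remark 1 or Proposition 1. ∎

### 4.2 Singleton Congestion Games

Here all players share an action set $\mathcal A$. A player choosing $\alpha$ receives $f^\alpha(c_\alpha)$, where $c_\alpha$ is the number of players choosing $\alpha$. The original proof keeps the ellipsoid's queries symmetric throughout its run. We instead symmetrize once, at the end.

**Theorem 3.** *In a singleton congestion game, a CCE of maximum social welfare can be computed in polynomial time.*

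*Proof.* Let row $j$ of $\bar C$ be the sum of the rows $(p,j)$ of $C$ over all players $p$. Every CCE satisfies $\bar Cx\ge0$. Conversely, suppose $\bar Cx\ge0$, and let $\bar x$ be the average of $x$ over the $n$ cyclic shifts of the players. By symmetry, $\bar x$ has the same welfare as $x$, and $(C\bar x)_{p,j}=(\bar Cx)_j/n\ge0$. It therefore suffices to maximize welfare subject to $\bar Cx\ge0$.

Reading terms with a zero factor as zero, we have

$$\bar C_{j,s}=\sum_{\alpha\ne j}c_\alpha f^\alpha(c_\alpha)-(n-c_j)f^j(c_j+1).$$

Hence $w_s+\bar C_s^Ty=\sum_\alpha h_\alpha(c_\alpha)$, where

$$h_\alpha(c)=\Bigl(1+\sum_{j\ne\alpha}y_j\Bigr)c\,f^\alpha(c)-y_\alpha(n-c)f^\alpha(c+1).$$

Number the actions $1,\dots,|\mathcal A|$. Set $F_1(k)=h_1(k)$ and

$$F_\alpha(k)=\max_{0\le c\le k}\,[F_{\alpha-1}(k-c)+h_\alpha(c)]\qquad(\alpha\ge2,\ 0\le k\le n).$$

The maximum over all profiles is $F_{|\mathcal A|}(n)$, and backtracking gives counts that attain it. Apply Remark 1 to $\bar C$. ∎

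## 5 Conclusion and Open Problems

The reduction of Jiang and Leyton-Brown follows from a single loop on an integer matrix and a walk to a vertex. The same rounding step keeps the numbers short and preserves the progress of the loop, and the matrix it maintains supplies the equilibrium. We close with two questions.

**Running time.** The proof uses $O(N^4\log(2NH))$ rounds, each with one binary search, and does not compete in speed with modern cutting-plane methods. Can a faster method be combined with an equally simple rounding rule?

**Singleton congestion games.** Jiang and Leyton-Brown asked whether an optimal CE, rather than CCE, can be computed efficiently in these games. Our argument does not answer this, because the adjusted welfare then couples the counts of pairs of actions.

## References

Adler, I. (2013). The equivalence of linear programs and zero-sum games. *International Journal of Game Theory*, 42, 165–177.

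Ageev, A. A., and Sviridenko, M. I. (2004). Pipage rounding: a new method of constructing algorithms with proven performance guarantee. *Journal of Combinatorial Optimization*, 8, 307–328.

Aumann, R. J. (1974). Subjectivity and correlation in randomized strategies. *Journal of Mathematical Economics*, 1, 67–96.

Bartels, S. G. (1995). *The complexity of Yamnitsky and Levin's simplices algorithm*. Technical Report 478-1995, TU Berlin.

Chubanov, S. (2017). A polynomial algorithm for linear feasibility problems given by separation oracles. Optimization Online.

Dadush, D., Végh, L. A., and Zambelli, G. (2020). Rescaling algorithms for conic feasibility. *Mathematics of Operations Research*, 45. arXiv:1611.06427.

Dadush, D., Végh, L. A., and Zambelli, G. (2026). On finding exact solutions of linear programs in the oracle model. arXiv:2606.11820. Preliminary version in *SODA 2022*.

Grötschel, M., Lovász, L., and Schrijver, A. (1988). *Geometric Algorithms and Combinatorial Optimization*. Springer.

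Hart, S., and Schmeidler, D. (1989). Existence of correlated equilibria. *Mathematics of Operations Research*, 14, 18–25.

Jiang, A. X., and Leyton-Brown, K. (2011). A general framework for computing optimal correlated equilibria in compact games. *WINE 2011*. Full version: arXiv:1109.6064.

Kamisetty, H., Xing, E. P., and Langmead, C. J. (2011). Approximating correlated equilibria using relaxations on the marginal polytope. *ICML 2011*.

Levin, L. A. (2021). Climbing LP algorithms. arXiv:2101.00101.

Papadimitriou, C. H., and Roughgarden, T. (2008). Computing correlated equilibria in multi-player games. *Journal of the ACM*, 55(3), Article 14.

Schrijver, A. (1986). *Theory of Linear and Integer Programming*. Wiley.

Yamnitsky, B., and Levin, L. A. (1982). An old linear programming algorithm runs in polynomial time. *FOCS 1982*, 327–328.
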